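\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\Ld}{\Lambda_\dagger}
\newcommand{\Ldd}{\Lambda_\ddagger}
\newcommand{\ind}{\operatorname{ind}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{center}
{\bf\LARGE Dirichlet Laplacian in thin cubic lattices:\\[4pt]
band edges, round bars and the critical dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
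\end{center}

\noindent\textbf{Abstract.} We study the Dirichlet Laplacian in a cubic lattice of $\R^d$ made of bars of width $\eps\ll1$. For square bars in 3D, Chesnel and Nazarov showed that the spectrum begins with one exponentially short band, followed by bands of length $O(\eps)$. We prove that for square bars this picture is valid if and only if $d\le4$, and that it also holds for round bars in 3D. For square bars, the number of bands below the first threshold is $d+1$ when $d=5,6,7$, and its logarithm is of order $d^{2/3}\ln d$ for large $d$. We then replace the known inclusions by asymptotics of both endpoints of each band, uniformly up to band numbers of order $1/\eps$. In particular, in the original 3D lattice, the bands of the $p$-th group have length of exact order $p^2\eps$. Finally, in every dimension, we describe the spectrum between the first two thresholds with an exponentially small error. The junction of square bars is analysed by applying a weighted Schur test to an explicit infinite matrix, and that of round bars by means of planar Friedrichs inequalities.\\

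\noindent\textbf{Key words.} Quantum waveguide, thin periodic lattice, threshold resonance, band edges, critical dimension.

\section{Introduction}

The spectrum of the Dirichlet Laplacian in a network of thin bars is governed by the near field operator, which is the Laplacian in the unbounded domain $\Om$ seen by magnifying a node. For finite networks, Grieser \cite{Grie08} obtained exponentially accurate asymptotics in terms of the eigenvalues and of the scattering matrix of this operator. We refer also to Molchanov and Vainberg \cite{MoVa07,MoVa09}. To apply this theory to a given geometry, one has to count the eigenvalues in $\Om$. One also has to decide whether there is a threshold resonance, that is a non zero bounded solution at the bottom of the continuous spectrum. Criteria are given in \cite{Pank17,BaNa21}, but their verification depends on the junction.

The planar cross has a single eigenvalue, found in \cite{ScRW89}, and no threshold resonance. The same holds for other planar junctions (see \cite{Pank17} and the references there) and for the union of two orthogonal circular cylinders \cite{BaMaNa17}. On the other hand, elongated sections can produce arbitrarily many eigenvalues \cite{BaMaNaZ}. The work closest to the present one is that of Chesnel and Nazarov \cite{ChNa}, who treated three bars of square section. They proved that there is one eigenvalue $\mu_1$ and no threshold resonance. They deduced that the bands of the lattice satisfy, for fixed $p$, $q=1,2,3$ and $\eps\le\eps_p$,
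\begin{equation}\label{Known}
\Upsilon^\eps_1\subset\eps^{-2}\mu_1+\eps^{-2}e^{-\sqrt{2\pi^2-\mu_1}/\eps}(-c_1;c_1),\qquad
\Upsilon^\eps_{1+q+3(p-1)}\subset\eps^{-2}2\pi^2+p^2\pi^2+\eps(-c_p;c_p).
\end{equation}
They also computed the first correctors formally. That the corrector of order $\eps$ really depends on the Floquet parameter is observed there with finite elements.

We go further in three directions. First we find all the dimensions in which the analogue of (\ref{Known}) holds: they are $d=2,3,4$. This contrasts with the union of $d$ orthogonal \emph{layers}, for which Bakharev and A.I. Nazarov \cite{BaNaF} conjectured a single eigenvalue in every dimension. Second we treat round bars in 3D, that is the tubular neighbourhood of the cubic grid. Third we locate the endpoints of the bands. Up to exponentially small errors they are periodic and antiperiodic eigenvalues, a property which fails for general periodic graphs \cite{HKSW,ExKW}.

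The article is organized in the following way. The results are stated in Section \ref{SecMain}. We count the eigenvalues of the near field operator in Section \ref{SecDiscrete} and study the threshold in Section \ref{SecThreshold}. Section \ref{SecBands} deals with the bands. Two inequalities used for round bars are proved in the appendix.

\section{Notation and main results}\label{SecMain}

Let $d\ge2$. The section $\mathcal S\subset\R^{d-1}$ is either $(-1/2;1/2)^{d-1}$ (\emph{square bars}) or, with $d=3$, the disc of radius $1/2$ centred at the origin (\emph{round bars}). Write $x^{(j)}$ for the vector $x$ with its $j$-th entry removed and set
\[
L_j:=\{x\in\R^d\,|\,x^{(j)}\in\mathcal S\},\qquad \Om:=\bigcup_{j=1}^dL_j,\qquad \Pi^\eps:=\bigcup_{\iota\in\Z^d}(\iota+\eps\Om).
\]
Denote by $A^\eps$ and $A^\Om$ the Dirichlet Laplacians in $\Pi^\eps$ and $\Om$. For $\eta\in\R^d$, let $\Lambda^\eps_1(\eta)\le\Lambda_2^\eps(\eta)\le\dots$ be the eigenvalues in the cell $\Pi^\eps\cap(-1/2;1/2)^d$, with the condition $u|_{x_j=-1/2}=e^{i\eta_j}u|_{x_j=1/2}$ imposed in the form domain. By Floquet theory \cite{Kuch93}, $\sigma(A^\eps)$ is the union of the compact segments
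\[
\Upsilon^\eps_r:=\{\Lambda^\eps_r(\eta),\ \eta\in\R^d\},\qquad r\in\N^\ast:=\{1,2,\dots\}.
\]
We write $\bpi:=(\pi,\dots,\pi)$.

Let $\lambda_1<\lambda_2\le\dots$ be the Dirichlet eigenvalues of $\mathcal S$, with real orthonormal eigenfunctions $U_n$ and $U_1>0$. The first two thresholds are $\Ld:=\lambda_1$ and $\Ldd:=\lambda_2$. For square bars they equal $(d-1)\pi^2$ and $(d+2)\pi^2$. The essential spectrum of $A^\Om$ is $[\Ld;+\infty)$. We denote by $\mu_1\le\dots\le\mu_N$ the eigenvalues below it, counted with multiplicity.

\begin{theorem}\label{ThmCount}
For round bars, $N=1$. For square bars, $N=1$ if $d\le4$, $N\ge d+1$ if $d\ge5$, and $N=d+1$ if $d=5,6,7$. Moreover
\begin{equation}\label{Growth}
\frac19\Big(\frac2\pi\Big)^{2/3}\le\liminf_{d\to\infty}\frac{\ln N}{d^{2/3}\ln d}\le\limsup_{d\to\infty}\frac{\ln N}{d^{2/3}\ln d}\le\frac19\Big(\frac4\pi\Big)^{2/3}.
\end{equation}
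\end{theorem}

The domain $\Om$ has $2d$ branches $\{x\in L_j\,|\,z:=\pm x_j>1/2\}$, labelled by $\alpha=(j,\pm)$. In the branch $\alpha$ we expand a function as $v=\sum_nf_{\alpha n}(z)U_n(x^{(j)})$. We call $f:=(f_{\alpha1})_\alpha$, which takes values in $\Cplx^{2d}$, the \emph{profile} of $v$. For $\mu<\Ldd$, a solution of
\begin{equation}\label{PbNear}
-\Delta v=\mu v\ \mbox{ in }\Om,\qquad v=0\ \mbox{ on }\partial\Om
\end{equation}
is called \emph{admissible} if it is of class $\mH^1$ on bounded parts of $\Om$ and if the $f_{\alpha n}$, $n\ge2$, decay at infinity. A \emph{threshold resonance} is a non zero bounded solution of (\ref{PbNear}) with $\mu=\Ld$.

The symmetries of the cube permute the branches. Under this action, $\Cplx^{2d}$ is the sum of three inequivalent irreducible subspaces, of dimensions $1$, $d-1$ and $d$:
\[
X_s:=\Cplx(1,\dots,1),\qquad X_e:=\Big\{g\,\Big|\,g_{j,-}=g_{j,+},\ \sum_\alpha g_\alpha=0\Big\},\qquad X_o:=\{g\,|\,g_{j,-}=-g_{j,+}\}.
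\]
The symbol $\bullet$ stands for any of the letters $s,e,o$.

\begin{theorem}\label{ThmThreshold}
For round bars, and for square bars with $d\le7$, there is no threshold resonance. There are real numbers $m_s,m_e,m_o$ such that the profiles of the admissible solutions for $\mu=\Ld$ are the functions $\sum_\bullet(z+m_\bullet)g_\bullet$, $g_\bullet\in X_\bullet$. They satisfy
\[
\begin{array}{ll}
m_s<-1/2<m_e<m_o&\mbox{for square bars with }d\le4,\\[2pt]
\max(m_s,m_o)<-1/2<m_e&\mbox{for square bars with }5\le d\le7,\\[2pt]
-1/2<m_e<m_o&\mbox{for round bars.}
\end{array}
\]
\end{theorem}

The $m_\bullet$ are the eigenvalues of the polarization matrix of \cite{ChNa}. For square bars in 3D, the computations reported there give $(m_s,m_e,m_o)\approx(-0.60,-0.24,0.52)$. We do not use these values.

In all dimensions, for $\mu=\Ld+k^2\in(\Ld;\Ldd)$ and $k>0$, the profiles of the admissible solutions are the functions
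\begin{equation}\label{Phases}
\sum_\bullet\sin(kz+\delta_\bullet(k))\,g_\bullet,\qquad g_\bullet\in X_\bullet,
\end{equation}
where the $-e^{2i\delta_\bullet(k)}$ are the eigenvalues of the unitary scattering matrix (see \S\ref{SubCore}). Let $\Sigma^\eps$ be the set of the $\mu=\Ld+k^2\in(\Ld;\Ldd)$ such that either $\mu$ is an eigenvalue of $A^\Om$, or the three numbers
\[
\sin(k/\eps+2\delta_\bullet(k)),\qquad\bullet=s,e,o,
\]
are neither all positive nor all negative. Finally, $\mu_1$ is simple. The profile of its positive normalized eigenfunction is $Ke^{-\beta_1z}(1,\dots,1)$, with $K>0$ and $\beta_1:=\sqrt{\Ld-\mu_1}$.

\begin{theorem}\label{ThmBands}
The following holds for small $\eps$, with constants $c,C>0$ independent of $\eps$ and of the band.

\smallskip\noindent
i) For $r\le N$, the band $\Upsilon^\eps_r$ lies within $Ce^{-c/\eps}$ of $\eps^{-2}\mu_r$. The endpoints of $\Upsilon^\eps_1$ are
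\[
\eps^{-2}\mu_1\pm4d\beta_1K^2\eps^{-2}e^{-\beta_1/\eps}(1+o(1)).
\]
ii) Consider round bars, or square bars with $d\le7$. Let $m^{(1)}\ge\dots\ge m^{(d)}$ list $m_s$ once and $m_e$ $d-1$ times. For $1\le p\le c/\eps$ and $1\le q\le d$, the two endpoints of $\Upsilon^\eps_{N+q+d(p-1)}$ are, up to errors at most $Cp^4\eps^3$,
\[
\frac{\Ld}{\eps^2}+\frac{p^2\pi^2}{(1+2\eps m_o)^2}\qquad\mbox{and}\qquad\frac{\Ld}{\eps^2}+\frac{p^2\pi^2}{(1+2\eps m^{(q)})^2}.
\]
The bands $\Upsilon^\eps_{N+dp}$ and $\Upsilon^\eps_{N+dp+1}$ are separated by a gap of length at least $p\pi^2$.

\smallskip\noindent
iii) In any dimension, fix $E<\Ldd$, on which $c$ and $C$ may depend. The endpoints of any band $\Upsilon^\eps_r\subset(0;\eps^{-2}E)$ are $\Lambda_r^\eps(0)$ and $\Lambda_r^\eps(\bpi)$, up to $Ce^{-c/\eps}$. Every point of $(\Ld+\eps^2;E)$ which belongs to one of the sets $\eps^2\sigma(A^\eps)$, $\Sigma^\eps$ lies within $Ce^{-c/\eps}$ of the other.
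\end{theorem}

Here are some consequences. The analogue of (\ref{Known}) holds for round bars and for square bars with $d\le4$. It fails for every $d\ge5$, since $\Upsilon^\eps_2$ is then close to $\eps^{-2}\mu_2$ with $\mu_2<\Ld$. The length of the band in ii) is
\[
4\pi^2p^2\eps\,\big(|m_o-m^{(q)}|+O(\eps+p^2\eps^2)\big).
\]
For square bars with $d\le4$, Theorem \ref{ThmThreshold} shows that the leading coefficient never vanishes. Thus the orders in (\ref{Known}) are optimal for every band, and $c_p$ must grow at least like $p^2$. Two questions are not settled here: the absence of threshold resonance for $d\ge8$, and the equality $N=1$ in 3D for all convex sections having the symmetries of the square.

\section{Discrete spectrum of $A^\Om$}\label{SecDiscrete}

\subsection{Reduction to the centre of the junction}\label{SubCore}

We eliminate the branches by means of their Dirichlet-to-Neumann operators, a classical device (see e.g. \cite{DeNG}). Set $\Om_0:=\Om\cap(-1/2;1/2)^d$ and $\cH:=\{v|_{\Om_0},\ v\in\mH^1_0(\Om)\}$. For $u=v|_{\Om_0}$, the numbers $u_{\alpha n}:=f_{\alpha n}(1/2)$ are the Fourier coefficients of the traces of $u$. The square of the quotient norm of $\cH$ is $\|u\|^2_{\mH^1(\Om_0)}+\sum\sqrt{1+\lambda_n}|u_{\alpha n}|^2$, and $\cH$ is compactly embedded in $\mL^2(\Om_0)$. For $\mu<\Ldd$ define
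\[
a_\mu(u):=\int_{\Om_0}(|\nabla u|^2-\mu|u|^2)\,dx+\sum_\alpha\sum_{n\ge2}\sqrt{\lambda_n-\mu}\,|u_{\alpha n}|^2,\qquad a:=a_{\Ld},\qquad\gamma u:=(u_{\alpha1})_\alpha.
\]
The form $a_\mu$ is a compact perturbation of a coercive form and is analytic in $\mu$. By separation of variables, the admissible solutions correspond to the pairs $(u,g)\in\cH\times\Cplx^{2d}$ such that
\begin{equation}\label{Weak}
a_\mu(u,w)=\langle g,\gamma w\rangle,\qquad\forall w\in\cH.
\end{equation}
The profile is then determined by $f(1/2)=\gamma u$ and $f'(1/2)=g$.

Problem (\ref{Weak}) is Fredholm of index $2d$ in $(u,g)$, and its cokernel is the space of solutions with zero profile. Hence the profiles form a space of dimension $2d$. Since $\langle g,\gamma u\rangle$ is real, for $\mu>\Ld$ the coefficients of $e^{ikz}$ and $e^{-ikz}$ in $f$ have the same norm. They are therefore related by a unitary matrix, which commutes with the symmetries. Schur's lemma gives (\ref{Phases}).

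The \emph{index} of a Hermitian form, denoted $\ind$, is the maximal dimension of a subspace on which it is negative definite. We say that a form is \emph{positive} on a space if it is $>0$ at each non zero element.

\begin{lemma}\label{LemIndex}
We have $N=\ind a$. If the kernel of $a$ is trivial, there is no threshold resonance.
\end{lemma}
\begin{proof}
For $v\in\mH^1_0(\Om)$, minimizing in each $f_{\alpha n}$ gives $\int_\Om(|\nabla v|^2-\Ld|v|^2)\,dx\ge a(v|_{\Om_0})$. Conversely, extend $u\in\cH$ by the minimizing exponentials for $n\ge2$ and by the profile $e^{-t(z-1/2)}\gamma u$. The integral then equals $a(u)+t|\gamma u|^2/2$, where $t>0$ is arbitrary. The max-min principle gives the first claim. A bounded solution at the threshold is admissible and has a constant profile, so it satisfies (\ref{Weak}) with $g=0$.
\end{proof}

For $J\subset\{1,\dots,d\}$, let $\cH_J$ be the space of the $u\in\cH$ which are odd in $x_j$ for $j\in J$ and even in the other variables. These spaces form an $a$-orthogonal decomposition of $\cH$. We shall use the following observation:
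\begin{equation}\label{Obs}
\begin{array}{l}
\mbox{if $a$ is positive on a hyperplane of $\cH_J$ and takes a negative value in $\cH_J$,}\\
\mbox{then on $\cH_J$ it has index one and trivial kernel.}
\end{array}
\end{equation}
Indeed, otherwise $a\le0$ on a two-dimensional subspace, which meets the hyperplane.

\subsection{Square bars}

In this paragraph we dilate and translate the geometry so that $\Om_0=(0;\pi)^d$. This multiplies $a$ by a positive constant, and the threshold becomes $\lambda:=d-1$.

Fix $J$. Below, $\bn$ runs over the elements of $(\N^\ast)^d$ such that $n_l$ is even for $l\in J$ and odd for $l\notin J$. A \emph{mode} is a pair $(j,\bn^{(j)})$. We attach to it the number $\beta\ge0$ such that
\[
\beta^2=|\bn^{(j)}|^2-\lambda=\sum_{l\ne j}(n_l^2-1).
\]
A mode is \emph{lowest} if all the entries of $\bn^{(j)}$ are $1$ or $2$. The other modes satisfy $\beta^2\ge8$. With $\phi_n(t):=\sqrt{2/\pi}\sin(nt)$, define
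\[
e_{j,\bn^{(j)}}(x):=F(x_j)\prod_{l\ne j}\phi_{n_l}(x_l),\qquad F''=\beta^2F,\quad F(0)=1,\quad F(\pi)=\pm1.
\]
Here and below the upper sign is for $j\notin J$ and the lower sign for $j\in J$. Introduce
\[
\Gamma^+(\beta):=\sum_{n=1,3,\dots}\frac1{n^2+\beta^2}=\frac{\pi}{4\beta}\tanh\frac{\pi\beta}2,\qquad
\Gamma^-(\beta):=\sum_{n=2,4,\dots}\frac1{n^2+\beta^2}=\frac{\pi}{4\beta}\coth\frac{\pi\beta}2-\frac1{2\beta^2},
\]
\[
D^+(\beta):=\frac{\pi\beta}4\Big(1+\tanh\frac{\pi\beta}2\Big),\qquad D^-(\beta):=\frac{\pi\beta}4\Big(1+\coth\frac{\pi\beta}2\Big).
\]
At $\beta=0$ these four functions take the values $\pi^2/8$, $\pi^2/24$, $0$ and $1/2$.

\begin{lemma}\label{LemMatrix}
Each $u\in\cH_J$ has an expansion $u=u_0+\sum c_j(\bn^{(j)})\,e_{j,\bn^{(j)}}$, convergent in $\cH$, with $u_0\in\mH^1_0(\Om_0)$. We have $a(u)=a(u_0)+\frac8\pi\cQ(c)$ and $a(u_0)\ge\|u_0\|_{\mL^2}^2$, where, for finitely supported $c$,
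\begin{equation}\label{DefQ}
\cQ(c)=\sum_{\rm modes}D^\pm(\beta)|c_j(\bn^{(j)})|^2-\sum_{\bn}\sum_{j\ne l}\frac{n_jn_l}{|\bn|^2-\lambda}\,c_j(\bn^{(j)})\overline{c_l(\bn^{(l)})}.
\end{equation}
\end{lemma}
\begin{proof}
Take for $c_j$ the Fourier coefficients of the trace of $u$ on $\{x_j=0\}$. For fixed $j$, the $e_{j,\bn^{(j)}}$ are orthogonal in $\cH$, with squared norms $O(|\bn^{(j)}|)$. So the series converges, and its sum has the same traces as $u$. Each term solves $-\Delta e=\lambda e$ and is thus $a$-orthogonal to $u_0$. The bound on $a(u_0)$ holds because the first Dirichlet eigenvalue of the cube is $\lambda+1$.

Green's formula gives $a(e_{j,\bn^{(j)}})=-2F'(0)+2\beta=\frac8\pi D^\pm(\beta)$. Distinct modes with the same $j$ are $a$-orthogonal. Two modes with $j\ne l$ interact only if they come from the same $\bn$, and then
\[
a(e_{j,\bn^{(j)}},e_{l,\bn^{(l)}})=-2\phi_{n_l}'(0)\int_0^\pi F\phi_{n_j}\,dt=-2\phi'_{n_l}(0)\,\frac{2\phi'_{n_j}(0)}{n_j^2+\beta^2}=-\frac8\pi\,\frac{n_jn_l}{|\bn|^2-\lambda}.\qedhere
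\]
\end{proof}

We start with the negative directions.

\begin{lemma}\label{LemNeg}
The form $a$ takes a negative value in $\cH_J$ in each of the following cases: $J=\emptyset$; $|J|=1$ and $d\ge5$; $d-|J|>1+\frac\pi2(3|J|+1)\sqrt{3|J|}$.
\end{lemma}
\begin{proof}
Keep only the $d$ lowest modes. They come from a single $\bn$, for which $h:=|\bn|^2-\lambda=3|J|+1$. Denote by $D_j$ their diagonal coefficients and choose $c_j=n_j/(hD_j+n_j^2)$. Then
\[
h\cQ(c)=\Theta-\Theta^2,\qquad\Theta:=\sum_{j=1}^d\frac{n_j^2}{hD_j+n_j^2}.
\]
It remains to see that $\Theta>1$. If $J=\emptyset$, then $\Theta=d$. If $|J|=1$, the inequality $4D^+(\sqrt3)<2\pi\sqrt3<11$ gives $\Theta>2/3+(d-1)/12$. In the last case, use $D_j\le\frac\pi2\sqrt{3|J|}$ for $j\notin J$.
\end{proof}

To bound $\cQ$ from below we use Schur's test. Give each mode a weight $w=1+\xi>0$ and insert in (\ref{DefQ}) the inequality
\[
2n_jn_l|c_j||c_l|\le n_l^2\,\frac{w_l}{w_j}\,|c_j|^2+n_j^2\,\frac{w_j}{w_l}\,|c_l|^2.
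\]
We obtain $\cQ(c)\ge\sum_{\rm modes}\cR\,|c|^2/w$, where the residual of the mode $(j,\bn^{(j)})$ is
\begin{equation}\label{Residual}
\cR=S^\pm(\beta)+D^\pm(\beta)\,\xi_j(\bn^{(j)})-\sum_{n_j}\sum_{l\ne j}\frac{n_l^2\,\xi_l(\bn^{(l)})}{|\bn|^2-\lambda}
\end{equation}
and $S^\pm:=D^\pm-(\beta^2+\lambda)\Gamma^\pm$. Explicitly,
\[
S^+(\beta)=\frac{\pi\beta}4-\lambda\Gamma^+(\beta),\qquad S^-(\beta)=\frac{\pi\beta}4+\frac12-\lambda\Gamma^-(\beta).
\]
Both functions are increasing, and for $\beta>0$ we have
\begin{equation}\label{BoundS}
S^-(\beta)-\frac12>S^+(\beta)>\frac\pi4\Big(\beta-\frac\lambda\beta\Big).
\end{equation}
A mode whose coefficient is known to vanish can be discarded. This amounts to taking $\xi=-1$ for it in the residuals of the other modes. If all the residuals are positive, the lower bound for $\cQ$ extends to infinite sequences by truncation, and Lemma \ref{LemMatrix} shows that $a$ is positive.

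\begin{lemma}\label{LemSeven}
Let $d\le7$. The form $a$ is positive on $\cH_J$ for $|J|\ge2$. It is also positive on the hyperplanes $\{u\in\cH_\emptyset\,|\,\sum_\alpha u_{\alpha1}=0\}$ and $\{u\in\cH_{\{1\}}\,|\,\gamma u=0\}$.
\end{lemma}
\begin{proof}
Here $\lambda\le6$. If $|J|\ge2$, take $\xi=0$. For $j\notin J$ we have $\beta^2\ge6$, so $\cR>0$ by (\ref{BoundS}). For $j\in J$ we have $\beta^2\ge3$, so $\cR\ge S^-(\sqrt3)>1.86-6\times0.291>0$.

If $|J|\le1$, take $\xi=1/2$ on the lowest modes and $\xi=0$ on the others. For a mode which is not lowest, the double sum in (\ref{Residual}) has at most one positive term, and this term is at most $1/2$. Hence $\cR>\pi/(2\sqrt8)-1/2>0$. It remains to examine the lowest modes.

For $J=\emptyset$, the constraint reads $\sum_jc_j(1,\dots,1)=0$. The contribution of $\bn=(1,\dots,1)$ to (\ref{DefQ}) is then exactly $+\sum_j|c_j(1,\dots,1)|^2$, and we apply the test to the other terms only. The residual of a lowest mode becomes $3/2-\lambda(\pi^2/8-1)>0.09$.

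For $J=\{1\}$, the constraint allows us to discard the lowest mode with $j=1$. For the other lowest modes, using $S^+(\sqrt3)>-1.37$ and $D^+(\sqrt3)>2.7$, we get
\[
\cR=S^+(\sqrt3)+\tfrac12D^+(\sqrt3)+1-\tfrac18(\lambda-1)>0.3.\qedhere
\]
\end{proof}

The next statement determines the critical dimension.

\begin{proposition}\label{PropFour}
If $d\le4$, the form $a$ is positive on $\cH_{\{1\}}$.
\end{proposition}
\begin{proof}
Take $\xi_1(1,\dots,1)=5.4$ and, for $j\ge2$, $\xi_j(m,1,\dots,1)=\zeta_m$, where
\[
\zeta_2=2.45,\qquad\zeta_4=0.5,\qquad\zeta_6=0.15,\qquad\zeta_m=0\ \mbox{ for even }m\ge8.
\]
Set $\xi=0$ on all the other modes. It suffices to check the residuals for $d=4$, $\lambda=3$. Indeed, in lower dimension $S^\pm$ is larger and fewer terms are subtracted in (\ref{Residual}). In the following list, $m=n_1$ is even, $n\ge3$ is odd, and the order of the odd entries plays no role.

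\smallskip\noindent
$\star$ $j=1$, entries $(1,1,1)$. Then $\cR=3.2-\pi^2/8-3\sum_m\zeta_m/m^2=1.25625-\pi^2/8>0.02$.

\smallskip\noindent
$\star$ $j\ge2$, entries $(m,1,1)$. Then $\beta^2=m^2-1$ and $\cR=S^++(D^+-2/m^2)\zeta_m-5.4$. The explicit formulas give the following lower bounds:
\[
\begin{array}{c|cccc}
m&2&4&6&\ge8\\\hline
S^+&0.011&2.433&4.248&5.93\\
D^+&2.708&6.083&9.292&\\
\cR&0.02&0.01&0.2&0.5
\end{array}
\]
$\star$ $j=1$, entries $(n,1,1)$. Then $\beta^2=n^2-1$ and $\cR=S^--\sum_mn^2\zeta_m/(m^2+n^2-1)$. For $n=3$ we have $S^->2.075$, while the sum is $9(2.45/12+0.5/24+0.15/44)<2.056$. For $n\ge5$, (\ref{BoundS}) gives $S^->3.8$, while the sum is less than $\sum_m\zeta_m=3.1$.

\smallskip\noindent
$\star$ $j\ge2$, entries $(m,n,1)$. Then $\beta^2=m^2+n^2-2$ and $\cR=S^+-n^2\zeta_m/(m^2+n^2-1)$. For $(m,n)=(2,3)$ we get $\cR>2\pi/\sqrt{11}-1.8375>0.05$. Otherwise $\beta^2\ge23$ and $\cR>3.2-2.45$.

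\smallskip\noindent
$\star$ The remaining modes have at least two odd entries larger than one. For them the double sum vanishes and $\beta^2\ge16$, so that $\cR=S^\pm>0$.
\end{proof}

\subsection{Round bars}

\begin{proposition}\label{PropRound}
For round bars, $a$ is positive on $\cH_J$ for $J\ne\emptyset$ and on $\{u\in\cH_\emptyset\,|\,\int_{\Om_0}u\,dx=0\}$. It takes a negative value in $\cH_\emptyset$.
\end{proposition}
\begin{proof}
Dilate so that the section is the unit disc $B$. Then $\Ld=j_{0,1}^2=5.7831\dots$, where $j_{0,1}$ is the first zero of the Bessel function $J_0$. We extend all functions by zero outside $\Om$.

For $\cH_\emptyset$ we argue as in \cite{ChNa}. The first positive Neumann eigenvalue of $(0;1)^3$ is $\pi^2>\Ld$, which gives positivity on functions with zero mean. The function equal to $U_1(x^{(1)})$ in $L_1$ and to zero elsewhere gives an element $u\in\cH_\emptyset$ with $a(u)=0$. It is not in the kernel of $a$, whose elements are analytic in the connected set $\Om_0$. Hence $a$ is not nonnegative on $\cH_\emptyset$.

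Now let $u\ne0$ be odd in $x_1$. Then $u_{\alpha1}=0$ in the four branches with $j=2,3$. Extend $u$ to $v\in\mH^1_0(\Om)$, using the minimizing exponentials in these branches. Dropping the terms of the two other branches, we have
\[
a(u)\ge2\int_{(0;1)\times\R^2}(|\nabla v|^2-\Ld|v|^2)\,dx.
\]
Write $x=(t,y)$. On $(0;0.8)$, $(0.8;0.9)$ and $(0.9;1)$, let $V(t)$ take the values $2.9$, $2$, $1.2$, and let $\varkappa(t)$ take the values $2.89$, $3.8$, $4.6$. For $y\notin B$, $v(\cdot,y)$ vanishes at $0$ and $1$, so $\int_0^1|\partial_tv|^2dt\ge\pi^2\int_0^1|v|^2dt$. For $y\in B$, Lemma \ref{LemOneD} gives $\int_0^1|\partial_tv|^2dt\ge\int_0^1V|v|^2dt$.

Besides, $v(t,\cdot)$ vanishes outside $B\cup\{\min(|y_1|,|y_2|)<\sqrt{1-t^2}\}$. Thus Lemma \ref{LemPlanar} gives
\[
\int_{\R^2}|\nabla_yv|^2dy\ge\varkappa(t)\int_B|v|^2dy-4.085\int_{\R^2\setminus B}|v|^2dy.
\]
Since $V+\varkappa\ge5.79>\Ld$ and $\pi^2-4.085>5.784>\Ld$, adding these estimates yields $a(u)>0$.
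\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCount}]
We add the indices of $a$ on the spaces $\cH_J$ and use Lemma \ref{LemIndex}. For round bars, Proposition \ref{PropRound} and (\ref{Obs}) give $N=1$. For square bars, Lemma \ref{LemNeg} gives $N\ge1$, and $N\ge d+1$ if $d\ge5$. If $d\le7$, Lemma \ref{LemSeven} shows that $\cH_\emptyset$ contributes one and that the $\cH_J$ with $|J|\ge2$ contribute nothing. Each $\cH_{\{j\}}$ contributes one if $5\le d\le7$, and nothing if $d\le4$ by Proposition \ref{PropFour}.

We turn to (\ref{Growth}). Let $0<\theta<\frac13(2/\pi)^{2/3}$ and $r=\lfloor\theta d^{2/3}\rfloor$. For large $d$, Lemma \ref{LemNeg} applies to all $J$ with $|J|=r$. Hence $N\ge\binom dr\ge(d/r)^r$, which gives the lower bound.

For the upper bound, we work again in $\Om_0=(0;\pi)^d$ and set
\[
b:=(4d/\pi)^{1/3},\qquad P:=\#\{\bn\in(\N^\ast)^d\,|\,|\bn|^2-d\le b^2+b\}.
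\]
Require that all the Fourier coefficients of the traces with $\beta<b$ vanish. This makes at most $2dP$ conditions, under which
\[
a(u)\ge\int_{\Om_0}(|\nabla u|^2-\lambda|u|^2)\,dx+b\int_{\partial\Om_0}|u|^2\,ds.
\]
The Robin eigenvalues $k_n^2$ of $(0;\pi)$ with parameter $b$ satisfy $k_n=n-\frac2\pi\arctan(k_n/b)$, so $k_n\ge n/(1+2/(\pi b))$. Thus $\sum_lk_{n_l}^2<\lambda$ implies $|\bn|^2-d\le b^2+b/\pi$. The right-hand side above therefore has index at most $P$, and $N\le(2d+1)P$. Finally, for $0<t\le1/2$,
\[
P\le t^{-b^2-b}\Big(\sum_{n\ge1}t^{n^2-1}\Big)^d\le t^{-b^2-b}\,e^{2dt^3}.
\]
The choice $t=d^{-1/9}$ ends the proof.
\end{proof}

\section{Solutions at the threshold}\label{SecThreshold}

\begin{proof}[Proof of Theorem \ref{ThmThreshold}]
In the cases considered, we have shown that on each $\cH_J$ the form $a$ is positive or satisfies the assumptions of (\ref{Obs}). Its kernel is therefore trivial, and there is no threshold resonance.

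Consequently, for $\mu$ close to $\Ld$, Problem (\ref{Weak}) has a unique solution $u_g$ for each $g$. The map $g\mapsto\gamma u_g$ is Hermitian, is analytic in $\mu$ and commutes with the symmetries. Hence there are real analytic functions $\nu_\bullet$ such that
\begin{equation}\label{DefNu}
\gamma u_g=\nu_\bullet(\mu)\,g,\qquad a_\mu(u_g)=\nu_\bullet(\mu)|g|^2,\qquad\forall g\in X_\bullet.
\end{equation}
From now on $\mu=\Ld$. The profiles have the announced form, with $m_\bullet=\nu_\bullet-1/2$. It remains to compare the $\nu_\bullet$. Let $g_e$ be equal to $1$ on the branches $(1,\pm)$ and to $-1$ on $(2,\pm)$. Let $g_o$ be equal to $\pm1$ on $(1,\pm)$. Their other entries are zero. Denote by $u_e$, $u_o$ the corresponding solutions.

The function $u_e\in\cH_\emptyset$ changes sign when $x_1$ and $x_2$ are exchanged. So it lies in the hyperplane of Lemma \ref{LemSeven} or of Proposition \ref{PropRound}, and $\nu_e>0$.

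Consider square bars and $g=(1,\dots,1)$. By (\ref{Weak}), $u_g\ne0$ is $a$-orthogonal to the hyperplane $\{w\in\cH_\emptyset\,|\,\langle g,\gamma w\rangle=0\}$, on which $a$ is positive. Thus $u_g$ spans a complement of this hyperplane. As $a$ takes a negative value in $\cH_\emptyset$, we get $a(u_g)<0$, that is $\nu_s<0$. For $5\le d\le7$, the same argument in $\cH_{\{1\}}$ with $g_o$ gives $\nu_o<0$.

Finally suppose that $N=1$, so that $a$ is positive on $\cH_{\{1\}}$. Extend $u_e$ to a function $W$ in $\Om$, with a constant profile and with the minimizing exponentials for $n\ge2$. The integral of $|\nabla W|^2-\Ld W^2$ over $\Om\cap(-R;R)^d$ tends to $a(u_e)=4\nu_e$ as $R\to+\infty$. Moreover $W$ vanishes on $\{|x_1|=|x_2|\}$. The function equal to $\operatorname{sign}(x_1)W$ for $|x_1|>|x_2|$, and to zero elsewhere, carries half of this integral. Its restriction $w\in\cH_{\{1\}}$ therefore satisfies $a(w)\le2\nu_e$ and $\gamma w=\nu_eg_o$. Since $w$ vanishes in an open set while $u_o\ne0$ is analytic, we have $w\ne u_o$. Hence
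\[
0<a(w-u_o)=a(w)-2\langle g_o,\gamma w\rangle+a(u_o)\le2\nu_e-4\nu_e+2\nu_o,
\]
that is $\nu_e<\nu_o$.
\end{proof}

\section{Model problem for the spectral bands}\label{SecBands}

Set $R:=1/(2\eps)$ and $\ell:=R-1/2$. The numbers $E_r(\eta):=\eps^2\Lambda^\eps_r(\eta)$ are the quasi-periodic eigenvalues in $\Om\cap(-R;R)^d$. A function of the form domain is described by $u\in\cH$ and by functions $f_{\alpha n}$ on $(1/2;R)$ with $f_{\alpha n}(1/2)=u_{\alpha n}$. The Rayleigh quotient is
\begin{equation}\label{Rayleigh}
\frac{\int_{\Om_0}|\nabla u|^2dx+\sum_{\alpha,n}\int(|f_{\alpha n}'|^2+\lambda_n|f_{\alpha n}|^2)\,dz}{\int_{\Om_0}|u|^2dx+\sum_{\alpha,n}\int|f_{\alpha n}|^2dz}.
\end{equation}
Quasi-periodicity means that for each $n$ the vector $(f_{\alpha n}(R))_\alpha$ belongs to
\[
Y_\eta:=\{g\in\Cplx^{2d}\,|\,g_{j,-}=e^{i\eta_j}g_{j,+}\}.
\]
Note that $Y_0=X_s\oplus X_e$ and $Y_{\bpi}=X_o$.

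\subsection{The model and its band edges}

We define the \emph{model problem} by the same quotient (\ref{Rayleigh}), except that the $f_{\alpha n}$ with $n\ge2$ are now defined on $(1/2;+\infty)$, with no condition at $z=R$. Its spectrum below $\Ldd$ is discrete. Its eigenfunctions there are the admissible solutions such that
\begin{equation}\label{ModelBC}
f(R)\in Y_\eta,\qquad f'(R)\perp Y_\eta.
\end{equation}
Denote by $\tilde E_r(\eta)\le\Ldd$ its max-min values. Let $n_\eta(\mu)$ and $\tilde n_\eta(\mu)$ be the numbers of eigenvalues smaller than $\mu$ for the exact problem and for the model.

\begin{lemma}\label{LemCompare}
Let $E_\ast<\Ldd$, $\beta_\ast:=\sqrt{\Ldd-E_\ast}$ and $\rho:=\beta_\ast^2/\sinh^2(\beta_\ast\ell)=O(e^{-\beta_\ast/\eps})$. For small $\eps$ and all $r$, $\eta$,
\[
|\min(E_r(\eta),E_\ast)-\min(\tilde E_r(\eta),E_\ast)|\le\rho.
\]
The same holds with $\Ldd$ replaced by $\Ld$ and $\tilde E_r(\eta)$ replaced by the $r$-th max-min value of $A^\Om$.
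\end{lemma}
\begin{proof}
Let $\mu\le E_\ast$. In both problems, the counting function is the index of the numerator of (\ref{Rayleigh}) minus $\mu$ times its denominator. This index does not change if we minimize over the $f_{\alpha n}$, $n\ge2$, with $u$ fixed. Put $\beta:=\sqrt{\lambda_n-\mu}\ge\beta_\ast$. In the model, the minimum for a given $n$ is $\beta\sum_\alpha|u_{\alpha n}|^2$. In the exact problem, it lies between the values obtained with free ends and with Dirichlet ends at $z=R$. For these, the factor $\beta$ is replaced by $\beta\tanh(\beta\ell)$ and $\beta\coth(\beta\ell)$. Since $\beta/\sinh(\beta\ell)$ decreases with $\beta$,
\[
\sqrt{\beta^2-\rho}\le\beta\tanh(\beta\ell)\le\beta\coth(\beta\ell)\le\sqrt{\beta^2+\rho}.
\]
The other terms are the same in the two problems and decrease with $\mu$. Therefore $\tilde n_\eta(\mu-\rho)\le n_\eta(\mu)\le\tilde n_\eta(\mu+\rho)$, which proves the first claim. For the second one, minimize over $n=1$ as well.
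\end{proof}

\begin{lemma}\label{LemEdges}
For all $r$ and $\eta$, $\tilde E_r(\eta)$ belongs to the segment $I_r$ with endpoints $\tilde E_r(0)$ and $\tilde E_r(\bpi)$.
\end{lemma}
\begin{proof}
Let $\mu<\Ldd$ be outside the discrete set of eigenvalues of the model with the condition $f(R)=0$, whose counting function we denote by $\tilde n_D$. For each $g\in\Cplx^{2d}$ there is a unique admissible solution with $f(R)=g$. Define $Tg:=f'(R)$. The matrix $T$ is Hermitian and acts on $X_\bullet$ as a scalar $\tau_\bullet$. For the form whose index is $\tilde n_\eta(\mu)$, this solution has the value $\langle Tg,g\rangle$ and is orthogonal to all functions with $f(R)=0$. Hence
\begin{equation}\label{Count}
\tilde n_\eta(\mu)=\tilde n_D(\mu)+\ind(T|_{Y_\eta}),
\end{equation}
where $T|_{Y_\eta}$ stands for the restriction of the form $\langle T\cdot,\cdot\rangle$.

If $\tau_o\ge0$, all the negative eigenspaces of $T$ lie in $Y_0$, so
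\[
\ind(T|_{Y_{\bpi}})=0\le\ind(T|_{Y_\eta})\le\ind T=\ind(T|_{Y_0}).
\]
If $\tau_o<0$, a subspace on which $T\ge0$ has dimension at most $d-\ind(T|_{Y_0})$. Since $\dim Y_\eta=d$, we get
\[
\ind(T|_{Y_0})\le\ind(T|_{Y_\eta})\le d=\ind(T|_{Y_{\bpi}}).
\]
In both cases $\tilde n_\eta(\mu)$ lies between $\tilde n_0(\mu)$ and $\tilde n_{\bpi}(\mu)$. This holds for a dense set of $\mu$, which proves the lemma.
\end{proof}

Together, the two lemmas show that
\begin{equation}\label{Ends}
\begin{array}{l}
\mbox{the images of $\eps^2\Upsilon^\eps_r$ and $I_r$ by $\min(\cdot,E_\ast)$ are segments}\\
\mbox{whose corresponding endpoints differ by at most $\rho$.}
\end{array}
\end{equation}

\subsection{Study of the bands below the first threshold}

\begin{proof}[Proof of Theorem \ref{ThmBands} i)]
The first assertion follows from the second part of Lemma \ref{LemCompare}. Both parts together also show that $\tilde E_2(\eta)\ge\mu_1+c$. It is thus enough to find eigenvalues of the model close to $\mu_1$ for $\eta=0$ and $\eta=\bpi$.

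For $\mu\ne\mu_1$ close to $\mu_1$, set $\beta:=\sqrt{\Ld-\mu}$. Apply $(A^\Om-\mu)^{-1}$ to the element $v\mapsto\sum_\alpha f_{\alpha1}(1/2)$ of $\mH^{-1}(\Om)$. By symmetry, the profile of the result is $G(\mu)e^{-\beta(z-1/2)}(1,\dots,1)$. The function $G$ is real and continuous, and the spectral theorem gives
\[
G(\mu)=\frac{2dK^2e^{-\beta_1}}{\mu_1-\mu}+O(1).
\]
Adding $\beta^{-1}\sinh(\beta(z-1/2))U_1$ in each branch removes the jump of the derivative at $z=1/2$. We obtain an admissible solution with profile in $X_s$. It satisfies (\ref{ModelBC}) with $\eta=0$ if $f'(R)=0$, and with $\eta=\bpi$ if $f(R)=0$. These two conditions read $2\beta G(\mu)=1\pm e^{2\beta\ell}$. With $\mu=\mu_1-te^{-\beta_1/\eps}$ they become
\[
4d\beta_1K^2/t=\pm1+o(1),
\]
uniformly for $t$ in compact subsets of $\R\setminus\{0\}$. The intermediate value theorem provides roots $t=\pm4d\beta_1K^2+o(1)$, which give the endpoints of $I_1$. We conclude with (\ref{Ends}), choosing $E_\ast>\mu_1$ so close to $\mu_1$ that $\beta_\ast>\beta_1$.
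\end{proof}

\subsection{Study of the bands above the first threshold}

For $\mu=\Ld+k^2\in(\Ld;\Ldd)$, set $\theta_\bullet:=kR+\delta_\bullet(k)$, so that $2\theta_\bullet=k/\eps+2\delta_\bullet(k)$. By (\ref{Phases}), a non zero profile in $X_\bullet$ satisfies (\ref{ModelBC}) exactly under the following conditions:
\begin{equation}\label{Table}
\begin{array}{c|cc}
&\eta=0&\eta=\bpi\\\hline
\bullet=s,e&\cos\theta_\bullet=0&\sin\theta_\bullet=0\\
\bullet=o&\sin\theta_o=0&\cos\theta_o=0.
\end{array}
\end{equation}
The non zero admissible solutions with zero profile are the eigenfunctions of $A^\Om$. They satisfy (\ref{ModelBC}) for all $\eta$.

\begin{proof}[Proof of Theorem \ref{ThmBands} ii)]
The model has exactly $N$ eigenvalues in $(-\infty;\Ld]$. Indeed it has at least $N$ by Lemma \ref{LemCompare}. On the other hand, for $\mu=\Ld$, its form after minimization is $a(u)+\int_{1/2}^R|f'|^2dz$. This is positive on a subspace of codimension $N$, because $a$ has index $N$ and trivial kernel.

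Take $k_0>0$ small. For $0<k\le k_0$, Problem (\ref{Weak}) is uniquely solvable, so $\Ld+k^2$ is not an eigenvalue of $A^\Om$. By (\ref{DefNu}) we can choose
\[
\delta_\bullet(k)=\arctan\big(k\,\nu_\bullet(\Ld+k^2)\big)-k/2=m_\bullet k+O(k^3),\qquad|\delta_\bullet(k)|\le\pi/8.
\]
For small $\eps$, $\theta_\bullet$ increases on $[0;k_0]$ from the value zero. For $p\ge1$ with $(p+1)\pi\eps\le k_0$, the equation $2\theta_\bullet=p\pi$ thus has a unique root $k_{p,\bullet}$ in this interval. It satisfies
\begin{equation}\label{Roots}
\Big|\frac{k_{p,\bullet}}\eps-p\pi\Big|\le\frac\pi4,\qquad\frac{k_{p,\bullet}^2}{\eps^2}=\frac{p^2\pi^2}{(1+2\eps m_\bullet)^2}+O(p^4\eps^3).
\end{equation}
According to (\ref{Table}), for each $p$, one of the problems $\eta=0$, $\eta=\bpi$ has the eigenvalue $\Ld+k_{p,o}^2$ with multiplicity $d$. The other has $\Ld+k_{p,s}^2$ once and $\Ld+k_{p,e}^2$ $d-1$ times. There are no other eigenvalues in this range, and by (\ref{Roots}) the groups are ordered by $p$.

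Hence one endpoint of $I_{N+q+d(p-1)}$ is $\Ld+k_{p,o}^2$, and the other is the $q$-th smallest element of the second list. The formulas for the endpoints follow from (\ref{Ends}) and (\ref{Roots}). The gap after the $p$-th group has length at least
\[
\pi^2\big((p+3/4)^2-(p+1/4)^2\big)-2\rho\,\eps^{-2}\ge p\pi^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmBands} iii)]
Choose $E_\ast\in(E;\Ldd)$. The first assertion follows from Lemma \ref{LemCompare} and (\ref{Ends}). For the second one, by (\ref{Ends}) and since $\rho=o(\eps^2)$, it suffices to prove that
\[
\Sigma^\eps=(\Ld;\Ldd)\cap\bigcup_rI_r.
\]
By (\ref{Table}), $\mu$ is an endpoint of some $I_r$ if and only if it is an eigenvalue of $A^\Om$ or one of the $\sin2\theta_\bullet$ vanishes. Any other $\mu$ belongs to some $I_r$ if and only if $\tilde n_0(\mu)\ne\tilde n_{\bpi}(\mu)$. For such a $\mu$, (\ref{Count}) applies with $\tau_\bullet=k\cot\theta_\bullet$, which has the sign of $\sin2\theta_\bullet$. Finally, the indices of $T$ on $X_s\oplus X_e$ and on $X_o$ coincide if and only if the three $\tau_\bullet$ have the same sign.
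\end{proof}

\appendix
\section{Appendix: Friedrichs inequalities}

\begin{lemma}\label{LemOneD}
Let $V$ be equal to $2.9$, $2$, $1.2$ on $(0;0.8)$, $(0.8;0.9)$, $(0.9;1)$ respectively. Then $\int_0^1V|\phi|^2dt\le\int_0^1|\phi'|^2dt$ for all $\phi\in\mH^1(0;1)$ with $\phi(0)=0$.
\end{lemma}
\begin{proof}
Let $\psi''+V\psi=0$, $\psi(0)=0$, $\psi'(0)=1$, and set $g:=\psi'/\psi$. Then $g>0$ on $(0;0.8]$ and $g(0.8)=\sqrt{2.9}\cot(0.8\sqrt{2.9})\in(0.360;0.3605)$. We have $g'=-V-g^2$. So, as long as it stays nonnegative, $g$ decreases on $[0.8;1]$ by at most $0.2+0.12+0.2\times0.13<0.35$. Hence $g>0$ on $(0;1]$. We conclude with the identity
\[
\int_0^1(|\phi'|^2-V|\phi|^2)\,dt=\int_0^1|\phi'-g\phi|^2dt+g(1)|\phi(1)|^2.\qedhere
\]
\end{proof}

The next lemma is a planar counterpart of the one-dimensional inequality used in \cite{BaMaNa17,ChNa}.

\begin{lemma}\label{LemPlanar}
Let $B$ be the unit disc and $Z_h:=B\cup\{y\in\R^2\,|\,\min(|y_1|,|y_2|)<h\}$. The inequality
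\begin{equation}\label{Planar}
\varkappa\int_B|\phi|^2dy\le\int_{\R^2}|\nabla\phi|^2dy+4.085\int_{\R^2\setminus B}|\phi|^2dy
\end{equation}
holds for all $\phi\in\mH^1(\R^2)$ with $\varkappa=2.89$. It holds with $\varkappa=3.8$ if $\phi$ vanishes outside $Z_{0.6}$, and with $\varkappa=4.6$ if $\phi$ vanishes outside $Z_{0.436}$.
\end{lemma}
\begin{proof}
Write $r=|y|$ and let $\|\cdot\|$ be the norm of $\mL^2(\partial B)$. Suppose that a vector field $\Phi$ satisfies $|\Phi|^2-\operatorname{div}\Phi\le4.085$ outside $B$ and $\Phi\cdot y\ge b$ on $\partial B$, on the support of $\phi$. Expanding $\int_{\R^2\setminus B}|\nabla\phi+\Phi\phi|^2dy\ge0$, we get
\begin{equation}\label{Outer}
\int_{\R^2\setminus B}(|\nabla\phi|^2+4.085|\phi|^2)\,dy\ge b\|\phi\|^2.
\end{equation}
The same computation in $B$, with the field $-\nabla\ln J_0(\sqrt\varkappa\,r)$, gives
\begin{equation}\label{Inner}
\int_B(|\nabla\phi|^2-\varkappa|\phi|^2)\,dy\ge-\chi(\varkappa)\|\phi\|^2,\qquad\chi(\varkappa):=\frac{\sqrt\varkappa J_1(\sqrt\varkappa)}{J_0(\sqrt\varkappa)}.
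\end{equation}
The alternating series of $J_0$ and $J_1$ yield $\chi(2.89)<2.469$, $\chi(3.8)<4.5$ and $\chi(4.6)<8.6$.

For the first claim take $\Phi=(2.02+0.45/r)\,y/r$. For $r\ge1$,
\[
|\Phi|^2-\operatorname{div}\Phi=4.0804-0.202/r+0.2025/r^2<4.085.
\]
Since $b=2.47>\chi(2.89)$, it suffices to add (\ref{Outer}) and (\ref{Inner}).

In the two other cases, $Z_h\setminus\overline B$ has four components. In the one which meets the positive $y_1$ axis take $\Phi=(b,\omega\tan(\omega y_2))$, and use the rotated fields in the others. We choose $(b,\omega)=(3.2,2.5)$ for $h=0.6$ and $(b,\omega)=(4,3.5)$ for $h=0.436$. Then $\omega h<\pi/2$ and $|\Phi|^2-\operatorname{div}\Phi=b^2-\omega^2<4$. On $\partial B$ we have $\Phi\cdot y\ge by_1^2+\omega^2y_2^2\ge b$. So (\ref{Outer}) holds.

Replace $\phi$ by the quadratic mean of the moduli of its four rotations by right angles. This does not increase the Dirichlet integral and preserves the other terms of (\ref{Planar}). We may thus assume that the angular frequencies $n$ of $\phi$ are multiples of $4$. To the radial part $\phi_0$ we apply (\ref{Inner}). For $|n|\ge4$ and $r\le1$ we have $n^2/r^2-\varkappa\ge3.3^2/r^2$, and the corresponding Fourier coefficient $\varphi(r)$ satisfies
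\[
\int_0^1(|\varphi'|^2+3.3^2r^{-2}|\varphi|^2)\,r\,dr\ge3.3\,|\varphi(1)|^2.
\]
Hence the right-hand side of (\ref{Planar}) exceeds the left-hand side by at least
\[
(b+3.3)\|\phi\|^2-(\chi(\varkappa)+3.3)\|\phi_0\|^2.
\]
The trace of $\phi$ is supported in a fraction $\frac4\pi\arcsin h$ of the circle, which is less than $0.82$ and $0.58$ respectively. By the Cauchy--Schwarz inequality, $\|\phi_0\|^2$ is at most this fraction of $\|\phi\|^2$. Since $0.82\times7.8<6.5$ and $0.58\times11.9<7.3$, the proof is complete.
\end{proof}

\end{document}
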